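\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\oT}{\widetilde{\Omega}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Approximation of uniformly rectifiable sets]
{A short proof of the Bortz--Hofmann approximation theorem for
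uniformly rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz and Hofmann proved that a uniformly rectifiable set $E$ of
co-dimension 1 shares a big piece of each of its dyadic cubes with the
Ahlfors--David regular boundary of a 2-sided corkscrew open set, which avoids
$E$ and has chord-arc components. We give a short proof, based on a nested
family of Euclidean dyadic cubes with one star-shaped domain in each. It needs
no bilateral approximation, no Whitney sawtooth regions and no extrapolation
of Carleson measures. It also gives more: the big piece is the entire cube,
and the components are Lipschitz domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of F. and M. Riesz \cite{RR}, the harmonic measure of a simply
connected planar domain is absolutely continuous with respect to length as
soon as the boundary is rectifiable. David and Jerison \cite{DJ}, and Semmes
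\cite{Se}, found a scale invariant counterpart in every dimension: in a
chord-arc domain, harmonic measure is an $A_\infty$ weight. An example of
Bishop and Jones \cite{BiJ} rules out such a statement for the complement of a
general uniformly rectifiable (UR) set $E$.

Bortz and Hofmann \cite[Theorem 1.1]{BH} found a geometric substitute. To each
dyadic cube $Q$ of $E$ they associate an open set $\oT\subset\ree\setminus E$,
of diameter comparable to that of $Q$, which has an Ahlfors--David regular
(ADR) boundary, 2-sided corkscrews and uniformly chord-arc components, and for
which $\sigma(Q\cap\partial\oT)\gtrsim\sigma(Q)$. Our purpose is to give a
short proof of their theorem, in the following stronger form. The definitions
are collected at the end of this section.

\begin{theorem}\label{t1}
Suppose that $E\subset\ree$, $n\geq1$, is an $n$-dimensional UR set, and that
$F\subset E$ satisfies $0<\diam F<\infty$. Then there is an open set
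$\oT\subset\ree\setminus E$ with the following properties.
\begin{enumerate}
\item $F\subset\partial\oT$, and $\diam F\leq\diam\oT\leq3\diam F$.
\item $\partial\oT$ is ADR, and $\oT$ satisfies the strong 2-sided corkscrew
condition.
\item Every component of $\oT$ is a star-shaped Lipschitz domain, and is NTA
with ADR boundary.
\end{enumerate}
All constants depend only on $n$ and on the UR character of $E$.
\end{theorem}

Taking $F=Q$, we recover the theorem of \cite{BH}, now with
$\sigma(Q\cap\partial\oT)=\sigma(Q)$. The two consequences drawn in \cite{BH}
follow as they do there. First, an ADR boundary with 2-sided corkscrews has big
pieces of Lipschitz graphs \cite{DJ,DS3}. This gives a form of the
co-dimension 1 case of a theorem of Azzam and Schul \cite{AS}.

\begin{corollary}
Each bounded subset of a UR set of co-dimension 1 is contained in an ADR set
having big pieces of Lipschitz graphs, with uniform constants.
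\end{corollary}

The second consequence, \cite[Theorem 1.3]{BH}, concerns harmonic measure.

\begin{theorem}\label{t2}
Let $\oT$ be as in Theorem \ref{t1}, let $B_0$ be a ball of radius
$r<\diam\oT$ centered on $\partial\oT$, and suppose that
$B(X,cr)\subset B_0\cap\oT$. Then the harmonic measure $\omega^X$ of $\oT$ is
in weak-$A_\infty(B_0\cap\partial\oT)$, with constants depending only on $n$,
$c$ and the UR character of $E$.
\end{theorem}

The proof in \cite{BH} starts from the bilateral corona decomposition of
Hofmann, Martell and Mayboroda, and from their theorem that the associated
Whitney sawtooth regions are chord-arc domains
\cite[Lemma 3.24 and Appendix A]{HMM}. These regions overlap. A separated
family of them is therefore extracted, by an induction on the size of a
Carleson measure that rests on \cite[Lemma 7.2]{HM}. Each step of the induction
discards a part of $Q$ and verifies the geometric conditions anew. The same
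inductive method was later used in \cite{BHHLN} to obtain big pieces from
corona decompositions in metric spaces.

Among later constructions, the closest to ours are those of Mourgoglou and
Tolsa \cite{MT} and of Krandel \cite{Kr}. The former split a corkscrew domain
with UR boundary into disjoint star-shaped Lipschitz subdomains and a buffer
region. The latter uses Reifenberg parametrizations to cover a domain with UR
boundary, locally, by star-shaped Lipschitz domains of bounded overlap. We also
mention that Capdevila Jov\'e \cite{Ca}, in a study of local John conditions,
builds an open set with interior corkscrews whose boundary is upper regular and
contains a given UR boundary. These works have other aims, and all of them rely
on bilateral approximation.

Our argument exploits the fact that $\oT$ need not fill the complement of $E$.
Given a Euclidean dyadic cube $I$ that meets $E$, we choose a ball in $I$, and
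we join it to the points of $E\cap I$ by cones, truncated at the scale where a
stopping time occurs. The union $D_I$ of the cones is star-shaped with respect
to the ball, so it is a Lipschitz domain. It stays in $I$, because $I$ is
convex, and it avoids the subcubes of $I$ at which we have stopped. We then
start again in those subcubes. The resulting domains are disjoint by
construction, so nothing has to be discarded.

Apart from the existence of dyadic cubes, the only theorem quoted in the proof
of Theorem \ref{t1} is the original, one-sided corona decomposition of David
and Semmes. This is one of the classical equivalent definitions of uniform
rectifiability, and it asserts less than the decomposition from which \cite{BH}
sets out. Several of our devices are borrowed. The function $d_\sbf$ below, and
the use of Whitney cubes adapted to it, come from \cite{DS1}. Unions of cones
are a classical tool in the study of boundary values (see
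\cite[Chapter VII]{St}), and star-shaped domains are attached to stopping time
regimes in \cite{MT}.

We now recall the definitions, which agree with those of \cite{BH}.

\begin{definition}({\bf ADR and UR}).
A closed set $E\subset\ree$ is ADR if
$C^{-1}r^n\leq H^n(E\cap B(x,r))\leq Cr^n$ whenever $x\in E$ and
$0<r<\diam E$. It is UR if, in addition, there are $\theta,M_0>0$ such that each
of these sets $E\cap B(x,r)$ has a subset of measure at least $\theta r^n$ lying
in an $M_0$-Lipschitz image of a ball of radius $r$ in $\rn$. The constants
$C,\theta,M_0$ make up the UR character of $E$. If graphs of $M_0$-Lipschitz
functions over hyperplanes can be used in place of Lipschitz images, then $E$
has big pieces of Lipschitz graphs.
\end{definition}

\begin{definition}({\bf Corkscrew conditions}).
An open set $\Omega$ satisfies the 2-sided corkscrew condition if, for some
$c>0$, every ball $B(x,r)$ with $x\in\partial\Omega$ and
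$0<r<\diam\partial\Omega$ contains two balls of radius $cr$ that lie in
different components of $\ree\setminus\partial\Omega$. The condition is called
strong if one of the two can always be taken inside $\Omega$.
\end{definition}

\begin{definition}({\bf NTA and chord-arc domains}).
A domain $D$ is NTA if it satisfies the strong 2-sided corkscrew condition and
the Harnack chain condition. The latter asks that any $X,X'\in D$ at distance at
least $s$ from $\partial D$, with $|X-X'|<\Lambda s$, be joined by a chain of at
most $C(\Lambda)$ consecutively intersecting balls in $D$, each of diameter
comparable to its distance to $\partial D$. If $\partial D$ is also ADR, then
$D$ is a chord-arc domain.
\end{definition}

\begin{definition}({\bf Weak-$A_\infty$}).
Let $\Sigma$ be ADR and let $B_0$ be a ball centered on $\Sigma$. A measure
$\mu$ on $\Sigma$ is in weak-$A_\infty(B_0\cap\Sigma)$ if there are
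$C,\theta>0$ such that
\[
\mu(A)\leq C\left(\frac{H^n(A)}{H^n(B\cap\Sigma)}\right)^{\theta}\mu(2B)
\]
for all balls $B$ centered on $\Sigma$ with $2B\subset B_0$ and all Borel sets
$A\subset B\cap\Sigma$.
\end{definition}

\subsection{Further notation and conventions}

\begin{list}{$\bullet$}{\leftmargin=0.4cm \itemsep=0.2cm}

\item We write $\sigma=H^n|_E$. The constants implicit in $\lesssim$ and
$\approx$ depend only on $n$ and the UR character of $E$. Balls are open, and
$\kappa B$ is the ball with the center of $B$ and $\kappa$ times its radius.

\item \emph{We assume throughout that $E$ is unbounded.} This is no loss. If
$E$ is bounded, it suffices to prove Theorem \ref{t1} for $E\cup P$ and the same
$F$, where $P$ is a hyperplane meeting $E$. The set $E\cup P$ is UR with
comparable constants: for the lower bounds in $B(x,r)$, use $E\cap B(x,r/4)$ if
$x\in E$ and $r\leq2\diam E$, and use a disc of radius $r/2$ in $P\cap B(x,r)$
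otherwise.

\item $\dd=\bigcup_{k\in\mathbb Z}\dd_k$ is the dyadic grid of $E$
\cite{DS1,DS2,Ch}. Thus each $\dd_k$ is a partition of $E$ into Borel sets $Q$
with $\diam Q\approx2^{-k}$ and $\sigma(Q)\approx2^{-kn}$, and $\dd_{k+1}$
refines $\dd_k$. As usual, a cube carries its generation with it, and
inclusions between cubes refer to the resulting tree. We put
$2Q=\{x\in E:\dist(x,Q)\leq\diam Q\}$.

\item To avoid confusion with the cubes of $\dd$, we call a half-open dyadic
cube of $\ree$ a \emph{box}. Boxes are denoted by $I$ and $J$, and
$\rho_I=\diam I$. Two boxes are either nested or disjoint. There is
$C_0\geq1$ such that every box $I$ meeting $E$ meets a cube $Q_I\in\dd$ with
\begin{equation}\label{QI}
\rho_I\leq\diam Q_I\leq C_0\rho_I.
\end{equation}
We fix one such $Q_I$ for each $I$.

\item There is $c_0>0$ such that every box $I$ has side length at least
$8c_0\rho_I$, and
\begin{equation}\label{porous}
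I\text{ contains a ball $B$ of radius $c_0\rho_I$ with }
\dist(B,E)\geq c_0\rho_I.
\end{equation}
Indeed, if $I$ is cut into $m^{n+1}$ equal cubes, then by the ADR property at
most $Cm^n$ of them meet $E$. Fix $m>\max(C,2)$, and center $B$ in a cube that
misses $E$, with radius a quarter of the side of that cube.

\end{list}

The constants $C_0$ and $c_0$ depend only on $n$ and the ADR constant. Once and
for all, we set
\begin{equation}\label{eps}
\eps=\frac{c_0}{6C_0}<\frac12.
\end{equation}

\section{The corona decomposition and approximation by star-shaped domains}

We begin by stating the theorem of David and Semmes. It is convenient to count
each of their bad cubes as a regime of its own.

\begin{theorem}[{\cite{DS1}; see also \cite[Part I, Chapter 3]{DS2}}]\label{corona}
Let $E$ be UR and let $0<\eta<1$. Then $\dd$ can be partitioned into families
$\sbf$, called regimes, with the following properties.
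\begin{enumerate}
\item Each $\sbf$ has a top cube $Q(\sbf)$ containing all the others. If
$Q\in\sbf$, $R\in\dd$ and $Q\subset R\subset Q(\sbf)$, then $R\in\sbf$.
\item For every $R\in\dd$ we have
$\sum_{\sbf:\,Q(\sbf)\subset R}\sigma(Q(\sbf))\leq C_\eta\,\sigma(R)$, where
$C_\eta$ depends only on $\eta$, $n$ and the UR character of $E$.
\item Each regime is either bad or good. A bad regime consists of one cube. For
a good regime $\sbf$ there is a graph $\Gamma_\sbf$ of an $\eta$-Lipschitz
function over some hyperplane such that
\[
\dist(x,\Gamma_\sbf)\leq\eta\diam Q\qquad\text{for all }Q\in\sbf,\ x\in2Q.
\]
\end{enumerate}
\end{theorem}

To each regime we associate the 1-Lipschitz function
\[
d_\sbf(X)=\inf_{Q\in\sbf}\big(\diam Q+\dist(X,Q)\big),\qquad X\in\ree.
\]
The graphs will be used only through the following inequality.

\begin{lemma}\label{flatlemma}
If $\eta$ is small enough, depending only on $n$ and the ADR constant, then for
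each good regime $\sbf$ there is a unit vector $\nu$ such that
\begin{equation}\label{flat}
|(y-x)\cdot\nu|\leq\eps\big(|y-x|+d_\sbf(x)\big)
\qquad\text{for all }x,y\in2Q(\sbf).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be normal to the hyperplane over which $\Gamma_\sbf$ is a graph.
Given $Q\in\sbf$, let $R\in\sbf$ be the smallest cube with $Q\subset R$ and
$x,y\in2R$. Either $R=Q$, or the child of $R$ that contains $Q$ has diameter
less than $\dist(x,Q)+|y-x|$. In both cases
\[
\diam R\leq C\big(\diam Q+\dist(x,Q)+|y-x|\big).
\]
The points $x$ and $y$ lie within $\eta\diam R$ of two points of $\Gamma_\sbf$,
and these are at most $5\diam R$ apart. Hence $|(y-x)\cdot\nu|\leq7\eta\diam R$.
Take the infimum over $Q$, and choose $\eta\leq\eps/(7C)$.
\end{proof}

We fix such an $\eta$. For any regime $\sbf$, good or bad, consider the maximal
boxes $J$ satisfying $\rho_J\leq\eps\inf_Jd_\sbf$, and let $\W_\sbf$ consist of
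those that meet $2Q(\sbf)$. They are pairwise disjoint, and they cover
$\{x\in2Q(\sbf):d_\sbf(x)>0\}$. The parent of $J\in\W_\sbf$ contains a point
where $\eps d_\sbf<2\rho_J$, and $\eps d_\sbf$ is $\frac12$-Lipschitz, so that
\begin{equation}\label{whitney}
\rho_J\leq\eps d_\sbf\leq3\rho_J\quad\text{on }J,\qquad J\in\W_\sbf.
\end{equation}
These boxes inherit the packing condition of the top cubes.

\begin{lemma}\label{packing}
For every ball $B$ of radius $r$,
\[
\sum_\sbf\ \sum_{J\in\W_\sbf,\ J\subset B}\rho_J^n\lesssim r^n.
\]
\end{lemma}

\begin{proof}
Fix a regime $\sbf$ whose inner sum, which we call $a_\sbf$, is not zero. For
each $J$ in that sum, pick $x_J\in J\cap2Q(\sbf)$. By \eqref{whitney}, we have
$\rho_J/2\leq\eps d_\sbf\leq4\rho_J$ on $B(x_J,\rho_J)$. Thus a point of this
ball determines the size and position of $J$ up to boundedly many choices, and
the balls $B(x_J,\rho_J)$ have bounded overlap. They lie in $3B$. They also lie
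within $2\diam Q(\sbf)$ of $Q(\sbf)$, since
$\rho_J\leq\eps d_\sbf(x_J)\leq\diam Q(\sbf)$. By the ADR property,
\begin{equation}\label{oneregime}
a_\sbf\lesssim\min\big\{r^n,\ \sigma(Q(\sbf))\big\}.
\end{equation}

Put $L=7/\eps$. By \eqref{whitney}, $d_\sbf(x_J)<Lr$, so some $R\in\sbf$
satisfies $\diam R\leq Lr$ and $\dist(R,B)\leq Lr$. Let $R_\sbf$ be a maximal
cube of $\sbf$ with these two properties. Then $R_\sbf\subset3LB$, and either
$R_\sbf=Q(\sbf)$ or $\diam R_\sbf\approx r$. The regimes of the first kind
contribute $\lesssim\sigma(3LB)\lesssim r^n$, by \eqref{oneregime} and Theorem
\ref{corona}\,(2), applied to the maximal cubes contained in $3LB$. There are
boundedly many regimes of the second kind, because distinct regimes have no
cube in common, and each contributes $\lesssim r^n$.
\end{proof}

The next lemma is a standard fact about star-shaped sets. It is our only source
of Harnack chains and corkscrews.

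\begin{lemma}\label{star}
Let $D$ be a non-empty union of open convex sets, all of which contain the same
ball $B$ of radius $r$, and suppose that $\diam D\leq Mr$. Then $D$ is a
star-shaped Lipschitz domain, and it is the image of $B$ under a bi-Lipschitz
homeomorphism of $\ree$ whose constant depends only on $M$. In particular, $D$
is chord-arc, with constants depending only on $n$ and $M$.
\end{lemma}

\begin{proof}
We may suppose that $B=B(0,1)$. Each of the convex sets $K$ equals $\{p_K<1\}$,
where $p_K(X)=\inf\{\lambda>0:X\in\lambda K\}$. The function $p_K$ is
positively homogeneous and subadditive, with $|X|/M\leq p_K(X)\leq|X|$, and so
it is 1-Lipschitz. Therefore $p=\inf_Kp_K$ is positively homogeneous and
1-Lipschitz, obeys the same bounds, and $D=\{p<1\}$. In polar coordinates,
$\partial D$ is thus the graph of the $M^2$-Lipschitz function $1/p$ over the
unit sphere.

If $g$ is a Lipschitz function on the sphere, then $X\mapsto g(X/|X|)X$ is
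Lipschitz, with constant at most $\|g\|_\infty+2\operatorname{Lip}(g)$. The
choices $g=1/p$ and $g=p$ give mutually inverse maps, and the first sends $B$
onto $D$. Finally, the ADR, corkscrew and Harnack chain conditions hold for a
ball, and they are preserved by bi-Lipschitz homeomorphisms of $\ree$.
\end{proof}

Now let $I$ be a box that meets $E$, and let $\sbf$ be the regime containing
$Q_I$. We set
\[
d_I=d_\sbf,\qquad \F_I=\{J\in\W_\sbf:\ J\text{ meets }E\cap I\}.
\]
It follows from \eqref{QI} that
\begin{equation}\label{top}
E\cap I\subset2Q(\sbf),\qquad\text{and}\qquad d_I\leq2C_0\rho_I\ \text{ on }I.
\end{equation}
In particular, $\rho_J\leq2C_0\eps\rho_I<\rho_I$ for $J\in\F_I$. Hence $\F_I$
is a disjoint family of proper sub-boxes of $I$, each of which meets $E$, and it
covers $\{x\in E\cap I:d_I(x)>0\}$. The following lemma is the heart of the
proof.

\begin{lemma}\label{domain}
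Every box $I$ that meets $E$ contains a domain $D_I$ of the kind described in
Lemma \ref{star}, with $r=c_0\rho_I$ and $M=1/c_0$, such that
\begin{enumerate}
\item[(a)] $D_I$ is disjoint from $E$ and from every $J\in\F_I$;
\item[(b)] $\dist(x,D_I)\leq d_I(x)$ for all $x\in E\cap I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_I$ and $d=d_I$, and let $\sbf$ be as above. We first choose a
ball $B\subset I$ of radius $c_0\rho$ with
\begin{equation}\label{far}
\dist(B,E\cap I)\geq c_0\rho.
\end{equation}
If $\sbf$ is bad, we use \eqref{porous}. If $\sbf$ is good, let $X_I$ be the
center of $I$, fix $x_0\in E\cap I$, and choose the sign of the vector $\nu$ of
Lemma \ref{flatlemma} so that $(X_I-x_0)\cdot\nu\geq0$. Put
$B=B(X_I+3c_0\rho\,\nu,\,c_0\rho)$, so that $B\subset B(X_I,4c_0\rho)\subset I$.
For $x\in E\cap I$, \eqref{flat} and \eqref{top} give
$|(x-x_0)\cdot\nu|\leq3C_0\eps\rho\leq c_0\rho$. Since
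$(Y-x_0)\cdot\nu\geq2c_0\rho$ for $Y\in B$, we obtain
\begin{equation}\label{transverse}
(Y-x)\cdot\nu\geq c_0\rho\qquad\text{for all }Y\in B,\ x\in E\cap I,
\end{equation}
which implies \eqref{far}.

Let $D_I$ be the union of $B$ and of the truncated cones
\[
K_x=\big\{x+t(Y-x):\ Y\in B,\ d(x)/\rho<t\leq1\big\},
\qquad x\in E\cap I,\quad d(x)<\rho.
\]
If $\sbf$ is bad, then $d\geq\diam Q_I\geq\rho$, and there are no cones. Each
$K_x$ is open and convex and contains $B$, and it lies in $I$ because $I$ is
convex. So $D_I$ has the required form. To see (b), let $t$ decrease to
$d(x)/\rho$ if $d(x)<\rho$, and use $\dist(x,B)\leq\rho$ otherwise.

Suppose that (a) fails, so that some $Z\in D_I$ belongs to $E$ or to a box
$J\in\F_I$. Taking $y=Z$ in the first case, and $y\in E\cap J$ in the second,
we find a point $y\in E\cap I$ with
\[
|Z-y|\leq\eps d(Z).
\]
Since $\eps d(Z)\leq2C_0\eps\rho<c_0\rho$, \eqref{far} shows that $Z\notin B$.
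Hence $\sbf$ is good, and $Z=x+t(Y-x)$ belongs to a cone $K_x$. We have
$|Z-x|\leq t\rho$ and $d(x)<t\rho$, so $d(Z)\leq2t\rho$. It follows that
$|Z-y|\leq2\eps t\rho$ and $|y-x|\leq2t\rho$. By \eqref{transverse} and
\eqref{flat},
\[
c_0t\rho\leq(Z-x)\cdot\nu\leq|Z-y|+\eps\big(|y-x|+d(x)\big)\leq5\eps t\rho,
\]
which contradicts \eqref{eps}.
\end{proof}

\begin{remark}\label{facts}
By Lemma \ref{star}, $D_I$ has the following properties of a ball of radius
$\approx\rho_I$. If $y\in\partial D_I$ and $0<s\leq\rho_I$, then each of the
sets $B(y,s)\cap D_I$ and $B(y,s)\setminus\overline{D_I}$ contains a ball of
radius $\approx s$, and $H^n(B(y,s)\cap\partial D_I)\gtrsim s^n$. Moreover,
$H^n(B\cap\partial D_I)\lesssim\min\{r,\rho_I\}^n$ for every ball $B$ of
radius $r$.
\end{remark}

\section{Nested boxes: proof of Theorem \ref{t1}}

Let $\T_0$ be the family of boxes that meet $F$ and have diameter $r_0$, where
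$r_0$ is the diameter of a box and $\frac12\diam F<r_0\leq\diam F$. There are
boundedly many of them. Define
\[
\T_{k+1}=\bigcup_{I\in\T_k}\F_I,\qquad
\T=\bigcup_{k\geq0}\T_k,\qquad
\oT=\bigcup_{I\in\T}D_I.
\]
Then $\oT$ is an open subset of $\ree\setminus E$, and
$\diam\oT\leq3\diam F<6r_0$.

\medskip
\noindent{\bf Step 1: the components.}
The boxes of each $\T_k$ are pairwise disjoint. Hence, if two distinct boxes of
$\T$ intersect and $I$ is the larger one, then the smaller one is contained in a
member of $\F_I$. By Lemma \ref{domain}\,(a), the domains $D_I$, $I\in\T$, are
pairwise disjoint. They are therefore the components of $\oT$, which proves
assertion (3) of the theorem. It also follows that
$\partial D_I\subset\partial\oT$, so each $D_I$ is a component of
$\ree\setminus\partial\oT$ as well.

\medskip
\noindent{\bf Step 2: there is a component at every scale.}
We claim that for $x\in F\cup\partial\oT$ and $0<s\leq r_0$, there is $I\in\T$
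with
\begin{equation}\label{near}
\rho_I\geq s\qquad\text{and}\qquad\dist(x,D_I)\leq4s/\eps.
\end{equation}

Consider first a point $y\in E$ lying in a box of $\T_0$. Let $I$ be the
smallest box of $\T$ with $y\in I$ and $\rho_I\geq s$. Either $d_I(y)=0$, or $y$
belongs to some $J\in\F_I$, and then $\rho_J<s$ by minimality. In both cases
Lemma \ref{domain}\,(b) and \eqref{whitney} give
\[
\dist(y,D_I)\leq d_I(y)\leq3s/\eps.
\]
This proves the claim for $x\in F$. If $x\in\partial\oT$, choose $I'\in\T$ with
$\dist(x,D_{I'})<s$. If $\rho_{I'}\geq s$, we take $I=I'$. Otherwise, we apply
the preceding estimate to a point $y\in E\cap I'$, for which
$|x-y|<2s<s/\eps$.

Letting $s\to0$ in \eqref{near}, we see that $F$ lies in the closure of $\oT$.
Since $\oT$ misses $E$, we conclude that $F\subset\partial\oT$. This proves
assertion (1).

\medskip
\noindent{\bf Step 3: corkscrews and the lower ADR bound.}
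Let $x\in\partial\oT$ and $0<r<6r_0$. Take $I$ as in \eqref{near}, with
$s=\eps r/10$. Since $x\notin D_I$, there is $y\in\partial D_I$ with
$|x-y|\leq2r/5$, and so $B(y,s)\subset B(x,r)$. By Remark \ref{facts},
\[
H^n\big(B(x,r)\cap\partial\oT\big)\geq
H^n\big(B(y,s)\cap\partial D_I\big)\gtrsim r^n,
\]
and $B(x,r)$ contains balls $B_1\subset D_I$ and
$B'\subset\ree\setminus\overline{D_I}$ of radius $\approx r$. In particular,
$\oT$ has interior corkscrew balls at all boundary points and all radii less
than $6r_0$.

If $\frac12B'$ misses $\partial\oT$, put $B_2=\frac12B'$. If it contains a point
of $\partial\oT$, then the interior corkscrew condition at that point gives a
ball $B_2\subset B'\cap\oT$ of radius $\approx r$. In either case $B_2$ misses
both $\partial\oT$ and $D_I$. By Step 1, $B_1$ and $B_2$ lie in different
components of $\ree\setminus\partial\oT$. This is the strong 2-sided corkscrew
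condition.

\medskip
\noindent{\bf Step 4: the upper ADR bound.}
Every box of $\T$ meets $E$, and only finitely many of them exceed any given
size. The family $\{D_I\}$ is thus locally finite in $\ree\setminus E$, and so
\[
\partial\oT\subset E\cup\bigcup_{I\in\T}\partial D_I.
\]
Let $B$ be a ball of radius $r$. We know that $H^n(B\cap E)\lesssim r^n$.
Consider the boxes $I\in\T$ for which $\partial D_I$ meets $B$.

If $\rho_I>r$, then $D_I\cap2B$ contains a ball of radius $\approx r$, by Remark
\ref{facts}. Since the domains are disjoint, there are boundedly many such $I$,
and for each of them $H^n(B\cap\partial D_I)\lesssim r^n$.

If $\rho_I\leq r$, then $I\subset2B$ and
$H^n(B\cap\partial D_I)\lesssim\rho_I^n$. Apart from the boundedly many members
of $\T_0$, every box of $\T$ belongs to some $\W_\sbf$. By Lemma \ref{packing},
these boxes contribute $\lesssim r^n$ in total.

Thus $H^n(B\cap\partial\oT)\lesssim r^n$. Together with Step 3 this gives
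assertion (2), and Theorem \ref{t1} is proved. \qed

\begin{remark}
Almost every point of $F$ lies on the boundary of an individual component.
Indeed, $\sum_{I\in\T}\sigma(I)<\infty$ by Lemma \ref{packing}, so
$\sigma$-almost every $x\in F$ belongs to a smallest box $I\in\T$. Then
$d_I(x)=0$, and $x\in\partial D_I$ by Lemma \ref{domain}.
\end{remark}

\section{Proof of Theorem \ref{t2}}

For completeness we include the deduction, which is that of
\cite[Section 4]{BH}. We use the theorem of \cite{DJ} and \cite{Se} in the
following form (see \cite{JK} for the change of pole). If $D$ is a bounded
chord-arc domain, $z\in\partial D$ and $X\in D\setminus B(z,4s)$, then
\begin{equation}\label{ainfty}
\omega_D^X(A)\leq C\big(s^{-n}H^n(A)\big)^{\theta}\,\omega_D^X\big(B(z,s)\big)
\end{equation}
for all Borel sets $A\subset B(z,s)\cap\partial D$. Here $C,\theta>0$ depend
only on $n$ and the chord-arc constants.

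Let $D$ be the component of $\oT$ that contains $X$, so that
$\omega^X=\omega_D^X$ and $\dist(X,\partial D)\geq cr$. Let $B$ be a ball of
radius $t$, centered on $\partial\oT$, with $2B\subset B_0$, and put $s=ct/4$.
Cover $B\cap\partial D$ by at most $C(n,c)$ balls $B(z_i,s)$ with
$z_i\in B\cap\partial D$. These balls lie in $2B$, and $|X-z_i|\geq4s$. Given a
Borel set $A\subset B\cap\partial\oT$, we apply \eqref{ainfty} to each set
$A\cap B(z_i,s)\cap\partial D$ and add the results. This yields
\[
\omega^X(A)\leq C\big(t^{-n}H^n(A)\big)^{\theta}\,\omega^X(2B),
\]
where $C$ now depends also on $c$. Since $H^n(B\cap\partial\oT)\approx t^n$,
the theorem follows. \qed

\end{document}
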